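\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sev}{\mathcal S^{\rm ev}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The full symmetry algebras of the extended Kepler-Coulomb quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC classes: 81R12, 16S32, 33C80

\begin{abstract}
The extended Kepler-Coulomb quantum systems in 3 dimensions depend on two angular parameters $k_1,k_2$. Kalnins, Kress and Miller (2012) proved that they are superintegrable for rational $k_1,k_2$. They found only algebraic closure for their generators, and concluded that polynomial closure requires extra discrete symmetry. Here we study the algebra of \emph{all} differential operators commuting with the Hamiltonian, in any dimension and for any positive real $k_j$. For all couplings outside an explicit resonant set we give a basis of this algebra, with the exact order of each element, and prove that it closes polynomially. No discrete symmetry is needed. At resonant couplings the same operators still close polynomially, but further symmetries can appear and the full algebra can fail to close. In dimension at least 3 we determine exactly when this happens. We also give a necessary and sufficient condition for superintegrability, valid for all couplings, and find the exact order of superintegrability of the generic 3- and 4-parameter systems.
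\end{abstract}

\section{Introduction}

Let $H=\Delta+V$ be a Schr\"odinger operator in $n$ variables. A \emph{symmetry} is a differential operator that commutes with $H$. The system is (maximally) \emph{superintegrable} if it has $2n-1$ symmetries that are \emph{independent}, in the sense that no nonzero symmetrized polynomial in them vanishes \cite{MPW}. The \emph{order of superintegrability} is the least $\ell$ for which they can be chosen of order at most $\ell$.

We say that an algebra of differential operators \emph{closes polynomially} if it has finitely many generators such that each element of order $\ell$ is a linear combination of symmetrized products of generators whose orders add up to at most $\ell$. By induction on $\ell$, this holds if and only if the principal symbols span a finitely generated algebra. In that case all commutators, and all products of commutators, are symmetrized polynomials of the expected order.

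Following the construction of Tremblay, Turbiner and Winternitz \cite{TTW}, Kalnins, Kress and Miller \cite{KKM} introduced the 4-parameter system
\begin{equation}\label{H3}
H=\partial_r^2+\frac2r\partial_r+\frac\alpha r+\frac{1-k_1^2}{4r^2}+\frac{L_2}{r^2},
\end{equation}
\[
L_2=\partial_{\theta_1}^2+k_1\cot(k_1\theta_1)\partial_{\theta_1}+\frac{L_3}{\sin^2k_1\theta_1}+\frac{\delta}{\cos^2k_1\theta_1},\quad
L_3=\partial_{\theta_2}^2+\frac{\beta}{\cos^2k_2\theta_2}+\frac{\gamma}{\sin^2k_2\theta_2},
\]
and the 3-parameter system $\delta=0$. For rational $k_1,k_2$ they constructed five independent symmetries by the recurrence method of \cite{KKMrec}. The mixed commutators of these generators become polynomial after multiplication by a polynomial in $L_2,L_3$. For the system $k_1=k_2=1$ of Verrier and Evans \cite{VE}, permutation of the Cartesian coordinates supplies a sixth generator, and then the algebra closes polynomially \cite{TD,KKM}. The conclusion drawn in \cite{KKM}, and in the classical study \cite{KM}, was that polynomial closure depends on such discrete symmetry; see also \cite[\S6.2.3]{MPW}. The existence of generators of lower order was left open.

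Polynomially closed subalgebras have since been found for a related system in 4 dimensions \cite{KKM4}. Latini, Marquette and Zhang \cite{LMZ} obtained a quadratic algebra for the $n$-dimensional system with all $k_j=1$. In 2 dimensions Marquette and Parr \cite{MP} give a method for lowering the orders of ladder symmetries, and leave open whether the resulting orders are minimal. These papers study algebras generated by chosen symmetries. To settle minimality one has to control all the symmetries, and that is our aim here.

We work in dimension $n=m+1\ge2$. Let $k_1,\dots,k_m>0$ and $\alpha,c,d_1,\dots,d_m\in\CC$. Put $\phi_j=k_j\theta_j$, $\Lambda_{m+1}=k_m^2c^2$ and
\begin{equation}\label{H}
\Lambda_j=-\partial_{\theta_j}^2+\frac{\Lambda_{j+1}-k_j^2/4}{\sin^2\phi_j}+\frac{k_j^2(d_j^2-\frac14)}{\cos^2\phi_j},\qquad
H=\partial_r^2+\frac\alpha r+\frac{\frac14-\Lambda_1}{r^2}.
\end{equation}
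For $n=3$ this is (\ref{H3}) conjugated by $r\sqrt{\sin\phi_1}$, with
\[
\Lambda_1=\tfrac14k_1^2-L_2,\quad \Lambda_2=-L_3,\quad \delta=k_1^2(\tfrac14-d_1^2),\quad \beta=k_2^2(\tfrac14-d_2^2),\quad \gamma=k_2^2(\tfrac14-c^2).
\]
For $n=2$ it is the system of Post and Winternitz \cite{PW}. Let $\cS$ be the algebra of all symmetries with smooth coefficients on an open coordinate box in $r>0$, $0<\phi_j<\pi/2$. It will turn out not to depend on the box. It contains the commutative algebra $C=\CC[H,\Lambda_1,\dots,\Lambda_m]$.

We call a number \emph{half-odd} if it lies in $\frac12+\Z$. The substitution $\phi_m\to\pi/2-\phi_m$ interchanges $c$ and $d_m$, so if just one of these is half-odd we take it to be $d_m$. The system is \emph{resonant} if $c+d_m$ or $c-d_m$ is an integer. It is \emph{reflectionless} if both $c$ and $d_m$ are half-odd, which is a special case of resonance.

\begin{theorem}\label{T1}
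A system (\ref{H}) that is not reflectionless is superintegrable if and only if $k_1,\dots,k_m$ are rational. A reflectionless system is superintegrable if and only if $k_1,\dots,k_{m-1}$ are rational.
\end{theorem}

The symmetries are indexed by a lattice. For $v\in\mathbb R^m$ put $v_{m+1}=0$, $s_j=v_j/k_j$ and $t_j=v_{j+1}/k_j$, and let
\begin{equation}\label{Gamma}
\Gamma=\{v:\ v_1\in\Z,\ \ s_j,t_j\in\Z,\ \ s_j+t_j\text{ is even unless $d_j$ is half-odd}\quad(1\le j\le m)\}.
\end{equation}
Let $\Gamma_+$ consist of the $v\in\Gamma$ with all $v_j\ge0$. Put $u_j=0$ if $s_j+t_j$ is even and $u_j=2|d_j|$ otherwise. Set $k_0=\frac12$ if $\alpha\ne0$ and $k_0=1$ if $\alpha=0$, and define $g_j\ge0$ by
\[
g_j\Z=2k_{j-1}\Z\cap2k_j\Z .
\]
Then $2v_j\in g_j\Z$ for $v\in\Gamma$. For $v\in\Gamma_+$ we define, reading $0/0$ as $0$,
\begin{equation}\label{nu}
\nu(v)=\frac{v_1}{k_0}+\sum_{j=1}^m\left[\max\Big(s_j,t_j,u_j,\frac{s_j+t_j+u_j}2\Big)-\frac{2v_j}{g_j}\right].
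\end{equation}
Formula (\ref{Sv}) below gives a symmetry $S_v$ for each $v\in\Gamma_+$, with $S_0=1$. We write
\[
S_{v,I}=\Big(\prod_{j\in I}\ad\Lambda_j\Big)S_v,\qquad I\subset\{j:v_j>0\},
\]
and let $\cA$ be the right $C$-module spanned by these operators.

\begin{theorem}\label{T2}
The following hold for all $k_j>0$ and all couplings.
\begin{enumerate}
\item[(a)] The $S_{v,I}$ are a basis of $\cA$ over $C$. For $f_{v,I}\in C$,
\[
\ord\sum S_{v,I}f_{v,I}=\max\big(\nu(v)+|I|+\ord f_{v,I}\big).
\]
\item[(b)] If the system is not resonant, then $\cA=\cS$.
\item[(c)] $\cA$ is an algebra and closes polynomially. For rational $k_j$ it contains $2n-1$ independent symmetries.
\end{enumerate}
\end{theorem}

One might expect $\cS$ to close polynomially at resonance too. This is false, and the exceptions can be listed. For an integer $N$, let $e(N)$ be the least nonnegative integer among the four numbers $\pm c\pm d_m$ whose parity is opposite to that of $N$. Put $e(N)=\infty$ if there is none. The set
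\[
\cE=\{N\in\Z:\ 0<N<e(N)<\infty\}
\]
is finite, and it is empty for a nonresonant system.

\begin{theorem}\label{T3}
Let $n\ge3$. The algebra $\cS$ fails to close polynomially if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $k_m/k_{m-1}$ is rational or the system is reflectionless;
\item[(ii)] $Nk_m/k_{m-1}\notin\Z$ for some $N\in\cE$.
\end{enumerate}
\end{theorem}

For example, closure fails in flat space for $k_1=1$, $k_2=\frac12$, $c-d_2=2$, $c+d_2\notin\Z$. Proposition \ref{Pres} gives a basis of $\cS$ for the resonant systems that are not reflectionless. Theorem \ref{T4} gives the exact order of superintegrability in 3 dimensions.

We first prove that every symmetry is a finite sum of raising and lowering operators, with coefficients rational in the separation constants. We then determine which poles these coefficients can have. The generators missing from \cite{KKM} include operators that shift several separation constants at once. Such an operator can have lower order than a product of operators that shift the constants one at a time.

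The canonical form, the recurrences and the idea of lowering an order by cancelling residues come from \cite{KKMrec,KKM}. Algebras defined by residue conditions appear in \cite{GKV}. Our use of initial terms and cones to prove finite generation follows the theory of Coulomb branches \cite{BFN}, and (\ref{nu}) has the shape of the monopole formula of \cite{CHZ}. No result from these last three papers is needed.

\subsection{The canonical form and ladder operators}

The equations $H\Psi=E\Psi$, $\Lambda_j\Psi=\lambda_j^2\Psi$ separate into
\begin{align}
\psi''&=\Big(E-\frac\alpha r+\frac{\lambda_1^2-\frac14}{r^2}\Big)\psi,\label{rad}\\
\psi''&=\Big(\frac{b^2-\frac14}{\sin^2\phi}+\frac{d^2-\frac14}{\cos^2\phi}-a^2\Big)\psi.\label{ang}
\end{align}
In the $j$th angular equation $(\phi,a,b,d)=(\phi_j,\lambda_j/k_j,\lambda_{j+1}/k_j,d_j)$, except that $b=c$ for $j=m$.

Let $P=\CC[E,\lambda_1,\dots,\lambda_m]$, let $K$ be its field of fractions, and let $W$ be the group of sign changes of the $\lambda_j$. Let $\cM$ be the space of differential operators that have order at most one in each variable and depend polynomially on $E,\lambda$. Put $\cM_K=\cM\otimes_PK$. We define the order on $\cM_K$ by giving weight 2 to $E$ and weight 1 to each $\lambda_j$ and each derivative.

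The principal symbols of $H,\Lambda_1,\dots,\Lambda_m$ are triangular combinations of the squared momenta. Hence every differential operator has a unique canonical form, in which powers of $H,\Lambda_j$ stand to the right of operators of order at most one in each variable. Replacing $H,\Lambda_j$ by $E,\lambda_j^2$ identifies the differential operators with $\cM^W$ and preserves order. Left multiplication by a differential operator extends $K$-linearly to $\cM_K$. It is computed by eliminating second derivatives with (\ref{rad}) and (\ref{ang}).

A \emph{ladder of shift} $w\in\mathbb R^m$ is an element $Z\in\cM_K$ with
\[
HZ=EZ,\qquad \Lambda_jZ=(\lambda_j+w_j)^2Z\quad(1\le j\le m).
\]
Suppose that $S=\sum Z_w$ is a finite sum of ladders with distinct shifts. Then
\begin{equation}\label{proj}
Z_w=\prod_j\prod_{x\ne w_j}\frac{\Lambda_j-(\lambda_j+x)^2}{(w_j-x)(2\lambda_j+w_j+x)}\;S,
\end{equation}
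where $x$ runs over the $j$th coordinates of the shifts that occur. So the components $Z_w$ are unique. The operator $\Lambda_j-\lambda_j^2$ acts as $\ad\Lambda_j$, and raises order by at most one. Therefore
\begin{equation}\label{ordmax}
\ord S=\max_w\ord Z_w.
\end{equation}
If $S$ and $S'=\sum Z'_{w'}$ are differential operators, then
\begin{equation}\label{conv}
S'S=\sum_{w,w'}Z'_{w'}(\lambda+w)Z_w(\lambda),
\end{equation}
and the term displayed has shift $w+w'$.

The \emph{leading part} of an element of $\cM_K$ is its part of highest weight. Leading parts multiply in the commutative ring obtained from the principal symbols by adjoining the square roots $\lambda_j$ and inverting the nonzero homogeneous elements of $P$.

\subsection{Recurrence relations}\label{rec}

An operator $X=A+B\partial$ maps the solutions of $\psi''=Q\psi$ to solutions of $\psi''=\tilde Q\psi$ precisely when
\begin{equation}\label{int}
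2A'+B''=(\tilde Q-Q)B,\qquad A''+2B'Q+BQ'=(\tilde Q-Q)A.
\end{equation}
If $\tilde Q$ arises from $Q$ by a shift of parameters we call $X$ a ladder in one variable. It acts on $(\psi,\psi')$ by a matrix with constant determinant
\[
\det X=A(A+B')-B(A'+BQ).
\]
In a product of ladders, each factor is taken at the parameters produced by the preceding ones.

For (\ref{rad}), the shift $\lambda_1\to\lambda_1+1$ is effected by
\[
X_{\rm rad}=(2\lambda_1+1)\Big(\partial_r-\frac{\lambda_1+\frac12}r\Big)+\alpha\quad(\alpha\ne0),\qquad
X_{\rm rad}=\partial_r-\frac{\lambda_1+\frac12}r\quad(\alpha=0).
\]
The order is $1/k_0$. The determinant is $\alpha^2-(2\lambda_1+1)^2E$ or $-E$, respectively. For (\ref{ang}) we use the contiguous relations
\begin{align*}
X_{110}&=\cos\phi\,\partial-a\sin\phi-\frac{b+\frac12}{\sin\phi},\\
X_{011}&=\partial-(b+\tfrac12)\cot\phi+(d+\tfrac12)\tan\phi,\\
X_{200}&=(a+1)(\sin2\phi\,\partial+a\cos2\phi)+b^2-d^2,\\
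X_{020}&=(b+1)\Big(2\cot\phi\,\partial-\frac{2b+1}{\sin^2\phi}\Big)+(b+1)^2+a^2-d^2.
\end{align*}
The subscripts are the increments of $(a,b,d)$. We obtain $X_{101},X_{002}$ from $X_{110},X_{020}$ by the substitution $\phi\to\pi/2-\phi$, $b\leftrightarrow d$. Direct computation verifies (\ref{int}) and two further properties of these six operators.
\begin{enumerate}
\item[(R1)] Each operator changes each of the forms $a+b+d$, $a+b-d$, $a-b+d$, $-a+b+d$ by $0$ or $\pm2$. Up to sign, its determinant is the product, over the forms that change, of the mean of the old and new values. Thus $\det X_{110}=(a+b+1)^2-d^2$ and $\det X_{200}=\prod(a+1\pm b\pm d)$.
\item[(R2)] Equation (\ref{ang}) has a series solution $\chi_a=e^{-ia\phi}(1+O(e^{2i\phi}))$, whose coefficients are regular unless $a$ is a positive integer. An operator that raises $a$ by $s>0$ maps it to a nonzero constant times $(a)_s\chi_{a+s}$, where $(a)_s=a(a+1)\cdots(a+s-1)$. The same holds for $b$ with the solution $\phi^{1/2-b}(1+O(\phi^2))$, and for $d$ with the corresponding solution at $\pi/2$.
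\end{enumerate}

The triples $(s,t,u)\in\N^3$ with even sum are covered by four cones. Those satisfying the triangle inequalities are freely generated by $110,101,011$. Those with $s\ge t+u$ are freely generated by $110,101,200$, and the other two cones are analogous. Let $X_{stu}$ be the corresponding product, in some fixed order.

The leading part of each factor is invertible, because its product with its image under $\partial\to-\partial$ is the leading part of the determinant. So orders add, and
\[
\ord X_{stu}=\max\big(s,t,u,\tfrac12(s+t+u)\big).
\]
We choose each half-odd $d_j$ to be negative, so that $d_j+u_j=\pm d_j$. For $v\in\Gamma_+$ the product
\begin{equation}\label{Xv}
X_v=X_{\rm rad}^{v_1}\prod_{j=1}^mX_{s_jt_ju_j}(\phi_j)
\end{equation}
is then a ladder of shift $v$ in $\cM$. Call an element of $\cM$ \emph{primitive} if no nonconstant element of $P$ divides it. A product of primitive factors in different variables is primitive.

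\begin{lemma}\label{prim}
The radial factor and the first $m-1$ angular factors in (\ref{Xv}) are primitive. So is the last factor, if the system is not resonant.
\end{lemma}

\begin{proof}
If a prime divides $X$, its square divides $\det X$. For $\alpha\ne0$ the radial determinant is square-free. For $\alpha=0$ the only candidate is $E$, and at $E=0$ the radial factor does not annihilate $r^{1/2-\lambda_1}$.

Let $j<m$. Within one cone each form in (R1) moves monotonically, so $\det X_{stu}$ is square-free unless $d\in\Z$. If $d\in\Z$ then $u=0$, and either all factors raise $a$ or all raise $b$. By (R2), $X_{st0}$ cannot vanish along a line $a\pm b={\rm const}$.

Let $j=m$, so that $t=0$. If $u>s$, all factors raise the half-odd parameter $d$, and $X_{s0u}$ never vanishes, by (R2). If $u\le s$, all factors raise $a$. A zero $a$ is then an integer, by (R2), and (R1) forces resonance.
\end{proof}

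In the reflectionless case, $X_{011}$ and its images under sign changes of $b,d$ connect $\Lambda_m$ with $-\partial_{\theta_m}^2$. We obtain a monic Darboux operator $D$ in $\theta_m$, with transpose $D^t$, such that
\begin{equation}\label{Darboux}
\Lambda_mD=-D\partial_{\theta_m}^2,\qquad D^t\Lambda_m=-\partial_{\theta_m}^2D^t.
\end{equation}
Then $De^{\pm is\phi}(a\mp i\partial)D^t$ are two independent ladders $a\to a+s$, for every real $s$.

\section{The decomposition of an arbitrary symmetry}

Let $\tilde\Gamma=\Gamma$, except that in the reflectionless case we omit the conditions on $s_m,t_m$ from (\ref{Gamma}). For an angle $\phi$ we denote the reflections $\phi\to-\phi$ and $\phi\to\pi-\phi$ by $\iota_0$ and $\iota_1$.

\begin{proposition}\label{P1}
Every symmetry is a finite sum of ladders with shifts in $\tilde\Gamma$. Its coefficients are polynomials in $1/r$, $(\tan\phi_j)^{\pm1}$ and exponentials $e^{is\phi_j}$. The ladders of a given shift in $\tilde\Gamma$ are spanned by products of ladders in one variable. They form a $K$-space of dimension 2 in the reflectionless case, and of dimension 1 otherwise.
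\end{proposition}

We prove this in the next two subsections.

\subsection{Reduction to one variable}

Let $X\in\cM$ satisfy $HX=EX$. Write $X=A+B\partial_r$, where $A,B$ are functions of $r$ with values in the space $V$ of elements of $\cM_K$ that involve only the later variables. Equations (\ref{int}) hold, with $\lambda_1^2$ replaced in $\tilde Q$ by the operator $T=\Lambda_1$ on $V$. With $Q_0=Q-E$ they read
\[
2A'=-B''+\frac{T-\lambda_1^2}{r^2}B,\qquad 2EB'=-A''-2Q_0B'-Q_0'B+\frac{T-\lambda_1^2}{r^2}A.
\]
Here $A,B$ are polynomials in $E$, and $T$ does not involve $E$. The right hand sides map $V[1/r]$ into $r^{-2}V[1/r]$. By descending induction on the power of $E$ we find $A,B\in V[1/r]$.

Next let $X=A+B\partial_\phi\in\cM$ involve only $\theta_j,\dots,\theta_m$, where $\phi=\phi_j$. Suppose that $\Lambda_jX=k_j^2(a+s)^2X$ with $s$ real. Again $A,B$ take values in the space $V$ belonging to the later variables. Equations (\ref{int}) hold, where in $\tilde Q$ we replace $a$ by $a+s$ and $b^2$ by $T=\Lambda_{j+1}/k_j^2$. This operator does not involve $a$.

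Equation (\ref{ang}) has the formal solutions
\[
\psi_\pm=y^{-1/2}\exp\Big(\pm ia\int y\,d\phi\Big),\qquad y=1+\sum_{l\ge1}y_la^{-2l},
\]
where the $y_l$ are determined by
\[
a^2(y^2-1)=\frac{3y'^2}{4y^2}-\frac{y''}{2y}-(Q+a^2).
\]
Put $\tau=\tan\phi$. The space $(1+\tau^2)\CC[b^2,\tau^{\pm2}]$ contains $Q+a^2$, and with $f,g$ it contains $fg$, $f'g'$ and $f''$. So it contains every $y_l$. Since $d\phi=d\tau/(1+\tau^2)$, we can take $\int y_l\,d\phi$ to be an odd Laurent polynomial in $\tau$. Thus $e^{\mp ia\phi}\psi_\pm$ is a power series in $1/a$ over $\CC[b^2,\tau^{\pm1}]$ with constant term 1.

Substitution of $a+s,T$ for $a,b^2$ gives operator solutions $\tilde\psi_\pm$ of the target equation. Consider any solution of that equation which is $e^{\pm ia\phi}$ times a Laurent series in $1/a$. Its leading coefficient satisfies $f'=\pm isf$, so the solution is determined by its value at one point. Hence $X\psi_\pm=\tilde\psi_\pm n_\pm$, where $n_\pm$ are Laurent series in $1/a$ that do not depend on $\phi$. That is,
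\begin{equation}\label{WKB}
A+B\,\psi_\pm'/\psi_\pm=e^{\pm is\phi}h(\pm\tau)\,n_\pm,
\end{equation}
where $h=1+O(1/a)$ has coefficients in $\CC[b^2,T,\tau^{\pm1}]$. We can solve for $A,B$, since the two logarithmic derivatives differ by $2iay$. As $A,B$ are polynomials in $a$, they are finite sums of terms $e^{\pm is\phi}\tau^lz$ with $l\in\Z$ and $z\in V$.

For $j<m$ we now diagonalize $T$. Apply $X$ to the Frobenius solutions of (\ref{ang}) with exponents $\frac12\pm b$ at $\phi=0$. The result is a series $\sum_{l\ge l_0}z_l\phi^{1/2\pm b+l}$ with $z_l\in V$. The target equation gives
\[
\big(T-(l\pm b)^2\big)z_l\in\sum_{l'<l}K[T]z_{l'}.
\]
So $z_l$ is annihilated by $\prod_{l_0\le l'\le l}(T-(l'\pm b)^2)$. This polynomial has distinct roots, because $b$ is an indeterminate. The Wronskian of the two solutions is a nonzero element of $K$, so we can recover $A,B$ from the two series. Consequently $A,B$ take values in $\bigoplus_{t\in\Z}\ker(T-(b+t)^2)$, and in a finite dimensional subspace of it.

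Expanding in eigenvectors of $T$, we see that $X$ is a finite sum of products. Each is a ladder $(a,b)\to(a+s,b+t)$ in $\phi$ times an eigenvector of $\Lambda_{j+1}$ with eigenvalue $(\lambda_{j+1}+k_jt)^2$. The same argument applies in the radial variable, with exponents $\frac12\pm\lambda_1$ at $r=0$.

We now proceed by induction on $j$, clearing denominators at each step. Every solution of $HX=EX$ is a finite sum of products of ladders in one variable, with shifts satisfying $v_1\in\Z$ and $t_j\in\Z$.

\subsection{The ladders in one variable}\label{onevar}

A radial ladder with a given integer shift maps the Frobenius solution $\psi$ of exponent $\frac12+\lambda_1$ into a fixed line over $K$. A nonzero ladder cannot annihilate $\psi$. Otherwise $f=\psi'/\psi=-A/B$ would be rational in $E$ and satisfy $f'+f^2=E+Q_0$, which is impossible by comparison of degrees in $E$. So the radial ladders of each shift form a line.

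Now fix an angular shift $(s,t)$, with $t=0$ if $j=m$. The reflections $\iota_0,\iota_1$ act on the ladders of this shift, since the coefficients are meromorphic. The map $X\mapsto(n_+,n_-)$ in (\ref{WKB}) is injective, also after extension of scalars to Laurent series in $1/a$. The reflection $\iota_0$ interchanges $n_+$ and $n_-$, and translation by $\pi$ multiplies $n_\pm$ by $e^{\pm i\pi s}$. Hence each eigenspace of $\iota_0$ or of $\iota_1$ has dimension at most one. A common eigenvector with signs $\epsilon_0,\epsilon_1$ satisfies
\begin{equation}\label{signs}
\epsilon_0\epsilon_1=e^{i\pi s}.
\end{equation}

Suppose that $b$ is an indeterminate, or a constant that is not half-odd. In the second case take ${\rm Re}\,b\ge0$. The solution $\psi=\phi^{1/2+b}(1+O(\phi^2))$ has coefficients even in $a$. A nonzero ladder cannot annihilate it. Otherwise $f=-A/B$ would be an even rational function of $a$ such that $f'+f^2$ has degree 2 in $a$.

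So if $\iota_0X=\epsilon_0X\ne0$, then $X\psi$ is a nonzero solution with leading exponent $\frac12+b+l$, where $(-1)^l=\epsilon_0$ and $b+l=\pm(b+t)$. This gives $\epsilon_0=(-1)^t$. In the same way, $\epsilon_1=1$ if $d$ is not half-odd.

Apart from the last angle of a reflectionless system, the space of ladders therefore has dimension at most one. If it is nonzero, (\ref{signs}) shows that $s\in\Z$ and
\begin{equation}\label{parity}
\epsilon_1=(-1)^{s+t},
\end{equation}
so $s+t$ is even unless $d$ is half-odd. The ladders permitted by these conditions were constructed in \S\ref{rec}, up to sign changes of $a,b$. This proves Proposition \ref{P1}.

\subsection{The condition for superintegrability}\label{growth}

Take finitely many symmetries whose shifts generate a group of rank $\varrho$. Products of at most $N$ of them have order $O(N)$ and involve $O(N^\varrho)$ shifts. The $j$th coordinates of these shifts lie in $k_{j-1}\Z$, so they take $O(N)$ values. By (\ref{proj}), the components of a given shift have a common denominator of degree $O(N)$. The ladders of that shift have rank at most 2, so these components span a complex vector space of dimension $O(N^n)$. The products thus span a space of dimension $O(N^{n+\varrho})$. It follows that
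\begin{equation}\label{rank}
\text{the shifts of $2n-1$ independent symmetries generate a group of rank $m$.}
\end{equation}

In the other direction, the principal symbols of $H,\Lambda_1,\dots,\Lambda_m$ are independent and in involution. Further symmetries $F_1,\dots,F_m$ complete them to a set with independent principal symbols, and so to an independent set, provided that the Poisson brackets of the symbols satisfy
\begin{equation}\label{Jac}
\det\big(\{\Lambda_i,F_j\}\big)\ne0.
\end{equation}
Suppose that $\tilde\Gamma$ contains a nonzero vector on the $j$th axis, and let $X\in\cM$ be a nonzero ladder with that shift. For a suitable monomial $p$ in the $\lambda_i$, the $W$-average $F_j$ of $pX$ is nonzero. It is a symmetry and commutes with $\Lambda_i$ for $i\ne j$. By (\ref{ordmax}), $\ord[\Lambda_j,F_j]=\ord F_j+1$. If such vectors exist for all $j$, the matrix in (\ref{Jac}) is diagonal and nonsingular.

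By (\ref{Gamma}), $\tilde\Gamma$ can have rank $m$ only under the rationality condition of Theorem \ref{T1}. Under that condition it meets every axis nontrivially. This proves Theorem \ref{T1}.

\section{The symmetry algebra}

\subsection{Symmetries of lowest order}

Let $G=G_1\times\dots\times G_m$ be a product of finite sets of real numbers with $G_j=-G_j$. For $w\in G$ put
\[
\Delta_w=\prod_j\ \prod_{x\in G_j\setminus\{w_j\}}\big((\lambda_j+w_j)^2-(\lambda_j+x)^2\big).
\]
This is a product of $\sum(|G_j|-1)$ distinct linear factors. A \emph{multiplet} on $G$ is a family of ladders $Y_w$ of shift $w\in G$, polynomial in $E,\lambda$, with the following properties.
\begin{enumerate}
\item[(M1)] The substitution $\lambda_j\to-\lambda_j$ takes $Y_w$ to the member with $w_j$ replaced by $-w_j$.
\item[(M2)] If $w,w'$ differ only in the $j$th place, then $Y_w=Y_{w'}$ on $2\lambda_j+w_j+w_j'=0$.
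\item[(M3)] No member has higher order than the \emph{head}, the member with all $w_j$ maximal.
\end{enumerate}
We use the same terms for ladders in one variable, with $\lambda_1$ or $(a,b)$ in place of $\lambda$.

On the hyperplane in (M2), the residues of $1/\Delta_w$ and $1/\Delta_{w'}$ are opposite. Put $Z_w=Y_w/\Delta_w$. For every polynomial $h$ with constant coefficients the poles then cancel in pairs, and
\begin{equation}\label{reg}
Z[h]=\sum_{w\in G}h\big((\lambda_1+w_1)^2,\dots,(\lambda_m+w_m)^2\big)Z_w\quad\text{is polynomial and $W$-invariant.}
\end{equation}
Conversely, (\ref{reg}) implies that the $Y_w=\Delta_wZ_w$ are polynomial and satisfy (M2). Indeed, extend $Z[h]$ linearly to polynomials with coefficients in $\CC[\lambda]$. Then $Y_w=Z[h_w]$, where
\[
h_w(z)=\prod_j\prod_{x\in G_j\setminus\{w_j\}}\big(z_j-(\lambda_j+x)^2\big),
\]
and $h_w=h_{w'}$ on the hyperplane in (M2).

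\begin{lemma}\label{mult}
The operator $X_{stu}$ is the head of a multiplet on
\[
\{-s,-s+2,\dots,s\}\times\{-t,-t+2,\dots,t\},
\]
all of whose members take $d$ to $d+u$. The operator $X_{\rm rad}^s$ is the head of a multiplet on $\{-s,-s+2k_0,\dots,s\}$.
\end{lemma}

\begin{proof}
For a single factor we take its images under sign changes. A central member is needed only for $X_{200}$, for $X_{020}$ and, when $\alpha\ne0$, for $X_{\rm rad}$. At $a=-1$, $b=-1$ and $\lambda_1=-\frac12$, respectively, these operators reduce to the scalars $b^2-d^2$, $a^2-d^2$ and $\alpha$. We use these scalars as the central members.

Given two multiplets, define a family on the sum of their index sets by
\[
Z''_x=\sum_{w+w'=x}Z'_{w'}(\lambda+w)Z_w(\lambda).
\]
By (\ref{reg}), $Z'[h]=\sum_iD_i\,h_i(\lambda^2)$ with operators $D_i$ independent of $\lambda$. Hence $Z''[h]=\sum_iD_iZ[h_i]$, and $Z''$ satisfies (\ref{reg}). The family $Y''_x=\Delta''_xZ''_x$ therefore satisfies (M2), and it inherits (M1).

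Up to a constant, the denominator of a head is $(a)_s(b)_t$ in the angular case. In the radial case it is $(2\lambda_1)_{2s}$ or $(\lambda_1)_s$. Since $(a)_s(a+s)_{s'}=(a)_{s+s'}$, the head of $Y''$ is a nonzero constant times the product of the two heads. The orders of the heads add, and all the $\Delta_w$ of one index set have the same degree, so (M3) holds. The lemma follows by induction on the number of factors.
\end{proof}

For $v\in\Gamma_+$ take
\[
G_j=\{-v_j,-v_j+g_j,\dots,v_j\}.
\]
The step $g_j$ is a multiple of both $2k_{j-1}$ and $2k_j$. So we can restrict to $G$ the multiplets $Y^{(0)},\dots,Y^{(m)}$ that Lemma \ref{mult} attaches to the factors of (\ref{Xv}), with $b=c$ in the last one. Their product is a multiplet with head $X_v$. By (\ref{reg}),
\begin{equation}\label{Sv}
S_v=\sum_{w\in G}\frac1{\Delta_w}\,Y^{(0)}_{w_1}\prod_{j=1}^mY^{(j)}_{w_j/k_j,\;w_{j+1}/k_j}
\end{equation}
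is a differential operator. It commutes with $H$, and its order is $\ord X_v-\sum2v_j/g_j=\nu(v)$.

We have $2v_i/g_i\le v_i/k_{i-1}$ and $2v_i/g_i\le v_i/k_i$. Using the first bound for $i\le j$ and the second for $i>j$ in (\ref{nu}), we get $\nu(v)\ge s_j$ for every $j$. So only finitely many $v$ have $\nu(v)$ below a given bound.

\subsection{A basis for the symmetries}\label{basis}

The component of shift $v$ in $\sum_IS_{v,I}f_I$ is $pX_v/\Delta_v$, where
\[
p=\sum_If_I(E,\lambda^2)\prod_{j\in I}(2v_j\lambda_j+v_j^2).
\]
Let $P_v\subset P$ consist of the polynomials that are even in each $\lambda_j$ with $v_j=0$. Every $p\in P_v$ arises exactly once in this way, and $\deg p=\max(|I|+\ord f_I)$. We denote the corresponding operator by $S_v[p]$. Its order is $\nu(v)+\deg p$. This order is attained at shift $v$, and all its other shifts are lexicographically smaller.

Define the \emph{initial term} of a nonzero symmetry as follows. Among its components of highest order take the one with the lexicographically largest shift, and record that shift and the leading part. In a sum $\sum_vS_v[p_v]$, the initial term of the summand with highest order and then largest $v$ cannot cancel. This proves Theorem \ref{T2}(a).

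Now let the system be nonresonant, and let $S=\sum Z_w$ be a nonzero symmetry. Its set of shifts is $W$-stable. The lexicographically largest shift $v$ therefore lies in $\Gamma_+$, and a shift $w$ that differs from $v$ only in the $j$th place satisfies $-v_j\le w_j<v_j$. By Proposition \ref{P1}, $Z_v=fX_v$ with $f\in K$.

Let $\varpi\in P$ be a prime at which $f$ has a pole. By Lemma \ref{prim}, $X_v\not\equiv0\pmod\varpi$. We remove the other components $Z_w$ by applying operators $\Lambda_j-(\lambda_j+w_j)^2$ with $w_j\ne v_j$. Such an operator preserves $\cM$ and multiplies $Z_v$ by $(v_j-w_j)(2\lambda_j+v_j+w_j)$. We can choose $j$ so that this factor is prime to $\varpi$, unless $w$ differs from $v$ in just one place $j$ and, up to a constant,
\begin{equation}\label{pole}
\varpi=2\lambda_j+v_j+w_j.
\end{equation}
There is at most one such $w$. There must be one, since $Z_v$ has a pole. We obtain
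\begin{equation}\label{pair}
hfX_v+h'Z_w\in\cM,\qquad h,h'\in P,\quad \varpi\nmid h.
\end{equation}

One more application of $\Lambda_j-(\lambda_j+w_j)^2$ shows that the pole of $f$ is simple. The two terms in (\ref{pair}) have opposite nonzero residues. So they have the same parity under $\iota_1$ in each angle and, if $\alpha=0$, under $r\to-r$. The angular parities are given by (\ref{parity}), and the radial parity of $X_v$ is $(-1)^{v_1}$. Hence
\[
v_j-w_j\in2k_{j-1}\Z\cap2k_j\Z=g_j\Z.
\]
(For $\alpha\ne0$ the condition $v_1-w_1\in2k_0\Z=\Z$ is automatic.) Thus $\varpi$ divides $\Delta_v$.

It follows that $p=f\Delta_v$ is a polynomial. It lies in $P_v$, because $Z_v$ and $X_v/\Delta_v$ are invariant under the stabilizer of $v$. All shifts of $S-S_v[p]$ are lexicographically smaller than $v$, and they remain in any box $|w_j|\le M_j$ that contains the shifts of $S$. Such a box meets $\Gamma$ in a finite set, so the reduction terminates. This proves Theorem \ref{T2}(b).

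In particular, if $\cS_\ell$ denotes the space of symmetries of order at most $\ell$ of a nonresonant system, then
\[
\sum_{\ell\ge0}\dim(\cS_\ell/\cS_{\ell-1})\,z^\ell=\frac1{(1-z^2)^n}\sum_{v\in\Gamma_+}z^{\nu(v)}(1+z)^{\#\{j:\,v_j>0\}}.
\]

\subsection{The structure equations}\label{closure}

We first show that $\cA$ is an algebra for all couplings. Fix all parameters except $c$. The operators $S_{v,I}f$, with $f$ a monomial in $H,\Lambda_j$, depend polynomially on $c$. By Theorem \ref{T2}(a), those of order at most $\ell$ form a finite family which is linearly independent for every $c$. For generic $c$ we have $\cA=\cS$. A product of two of these operators, with orders adding up to $\ell$, then lies in the span of the family. Linear dependence is a closed condition, so this holds for every $c$. The same argument shows that $\cA$ is stable under transposition.

Let $x_v$ be the leading part of $X_v/\Delta_v$. Up to a constant it is the product of the leading parts of the elementary factors in (\ref{Xv}), divided by $\prod\lambda_j^{2v_j/g_j}$. It is invertible. The initial terms of $\cA$ are exactly the $px_v$ with $v\in\Gamma_+$ and $p\in P_v$ homogeneous and nonzero. By (\ref{conv}), initial terms multiply.

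Consider all pairs $(v,u)\in\Gamma_+\times\N^m$ with every $s_j+t_j+u_j$ even, where for the moment $u$ is not tied to $v$. Choosing one of the four cones of \S\ref{rec} for each $j$, we cover these pairs by finitely many rational polyhedral cones. On each cone the multiplicities of the elementary factors are additive. By Gordan's lemma, the lattice points of each cone form a finitely generated monoid.

Given $v$, take $u=u(v)$ as in (\ref{nu}) and write $(v,u)$ as a sum of generators of one cone. At most $\sum2|d_j|$ of the summands have a nonzero second entry, and we merge these into one. Every summand now has the form $(v',u(v'))$, with $v'$ in a fixed finite set $\Omega\subset\Gamma_+$. We conclude that each $v\in\Gamma_+$ has a decomposition
\begin{equation}\label{factor}
v=v^{(1)}+\dots+v^{(l)},\qquad x_v={\rm const}\cdot x_{v^{(1)}}\cdots x_{v^{(l)}},\qquad v^{(i)}\in\Omega.
\end{equation}

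A monomial in $P_v$ is a monomial in $E$ and the $\lambda_j^2$ times a product of distinct $\lambda_j$ with $v_j>0$. Each of these $\lambda_j$ can be attached to a summand with $v_j^{(i)}>0$. So every initial term can be cancelled by a linear combination of products, of the same total order, of the operators
\begin{equation}\label{gens}
H,\quad\Lambda_1,\dots,\Lambda_m,\quad S_{v,I}\quad(v\in\Omega).
\end{equation}
At a given order only finitely many shifts occur, so finitely many cancellations lower the order. Hence the principal symbols of (\ref{gens}) generate those of $\cA$, and $\cA$ closes polynomially. For rational $k_j$, the $S_v$ with $v$ on the coordinate axes satisfy (\ref{Jac}). This proves Theorem \ref{T2}(c).

We also obtain closure in the form considered in \cite{KKM} for $k_1=k_2=1$. The symbols of even degree span a finitely generated algebra, and its generators lift to formally self-adjoint elements $F=F^t$ of $\cA$. A self-adjoint operator has even order, and symmetrized products of self-adjoint operators are self-adjoint. By induction on the order, every self-adjoint element of $\cA$ is a symmetrized polynomial in these finitely many $F$. This includes all their double commutators and all anticommutators of their commutators.

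\subsection{Resonant couplings}

Now let the system be resonant, and write $\phi=\phi_m$, $d=d_m$, $a=\lambda_m/k_m$ and $s=s_m$. By Proposition \ref{P1}, the reflections $\iota_0,\iota_1$ of $\phi$ act on $\cS$. Let $\Sev$ be the subalgebra that they fix. By \S\ref{onevar}, $\Sev=\cS$ unless the system is reflectionless. In all cases the components of an element of $\Sev$ have $s$ even, and their last factor is $X_{|s|00}(\pm a)$.

If $g_m=0$, then $s=0$ for all these components, and \S\ref{basis} gives $\Sev=\cA$. So suppose $g_m>0$. Put $g=g_m/2k_m$, which is the numerator of $k_{m-1}/k_m$. Then $s$ is an even multiple of $g$.

We need the zeros of $X_{s00}$. That the points below are zeros is an instance of the reduction theorem of \cite{MP}, and the pairing argument goes back to \cite{KKM}.

\begin{lemma}\label{zeros}
Let $b=c$ and let $s>0$ be even. Then $X_{s00}$ vanishes exactly at the points $a=-N$ with $N\in\Z$ and $e(N)<\min(N,s-N)$.
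\end{lemma}

\begin{proof}
By (R2) a zero is an integer $-N$. Write $X(x)$ for $X_{200}$ at $a=x-1$. The factors of $X_{s00}(-N)$ are the $X(x)$ with $x=1-N,3-N,\dots,s-1-N$. As a matrix, $X(-x)$ is the adjugate of $X(x)$, and $X(0)=c^2-d^2$.

If $e=e(N)<\min(N,s-N)$, the product contains the block $X(e)\cdots X(-e)$. For $e=0$ this block is $c^2-d^2=0$. For $e>0$ we pair the factors from the middle outwards, and find a multiple of $\det X(e)=0$.

For the converse we may assume ${\rm Re}\,c\ge{\rm Re}\,d\ge0$. The factor $X(x)$ multiplies the leading coefficient of the solution $\phi^{1/2+c}(1+O(\phi^2))$ by $(x+c)^2-d^2$. At a zero, therefore, one of the $x$ equals $-(c\pm d)$, and this gives $e(N)<N$. Taking adjugates shows that $-(s-N)$ is also a zero. Hence $e(N)=e(s-N)<s-N$.
\end{proof}

Let $\rho_s(a)$ be the product of the factors $a+N$ over the zeros $-N$ with $g\nmid N$. The factors of $\Delta_v$ that involve $a$ are the $a+N$ with $0\le N<s$ and $g\mid N$. The polynomial ladder $X_s^*=X_{s00}/\rho_s$ has order $s/g+\mu(s)$, where
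\begin{equation}\label{mu}
\mu(s)=\#\{0<N<s:\ g\nmid N,\ \min(N,s-N)<e(N)\}.
\end{equation}
Fixing the $N\le s/2$ and adding $2g$ to the others shows that $\mu(s)\le\mu(s+2g)$.

\begin{proposition}\label{Pres}
The algebra $\Sev$ has a basis $S^*_{v,I}$ over $C$ as in Theorem \ref{T2}(a). It is indexed by the $v\in\Gamma_+$ with $s_m$ even, and $\nu(v)$ is replaced by $\nu(v)-\deg\rho_{s_m}$.
\end{proposition}

\begin{proof}
We construct a multiplet $Y^*$ with head $X_s^*$ on $\{-s,-s+2g,\dots,s\}$. For $0\le s'<s$, in descending order, put $Y^*_{s'}=U_{s'}(a)X^*_{s'}$ and define $Y^*_{-s'}$ by (M1). Condition (M2) prescribes $Y^*_{s'}$ at the $(s-s')/g$ points $a_0=-(s'+s'')/2$ with $|s''|>s'$.

These points lie in $g\Z$, where no $\rho$ vanishes. They lie outside $[-s',0]$, so $X_{s'00}(a_0)\ne0$. The multiplet of Lemma \ref{mult} with head $X_{|s''|00}$ is fixed by $\iota_0,\iota_1$, so its member of shift $s'$ is a multiple of $X_{s'00}$. By (M2) for that multiplet, the prescribed value $Y^*_{s''}(a_0)$ is a multiple of $X^*_{s'}(a_0)$. We can therefore take for $U_{s'}$ the interpolating polynomial of degree less than $(s-s')/g$. It is even when $s'=0$. Condition (M3) follows from $\mu(s')\le\mu(s)$.

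Using $Y^*$ for $Y^{(m)}$ in (\ref{Sv}), we obtain $S_v^*\in\Sev$ whose component of shift $v$ is $X_v/(\Delta_v\rho_s)$. The argument of \S\ref{basis} applies to every prime that does not divide $X_{s00}$. The remaining primes $\varpi=a+N$ divide $\Delta_v\rho_s$, and it suffices to show that $f$ has at most a simple pole at each of them.

We still have (\ref{pair}), possibly without its second term. Since $N\ne0$, that term has $|w_m|<v_m$. Apply (\ref{pair}), in the last variable, to the series $\chi_a$, which is regular at $a=-N$. Only the first term contributes to the coefficient of $e^{-i(a+s)\phi}$. By (R2) this coefficient is $hf\,(a)_s$ times a primitive element. So the pole of $f$ is at most simple.
\end{proof}

Since $\mu\ge0$, the estimate following (\ref{Sv}) shows that the new order is at least $v_1/k_0$, and at least $t_j$ for each $j$. So again only finitely many $v$ occur at each order.

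\begin{proof}[Proof of Theorem \ref{T3}]
The nonresonant case is Theorem \ref{T2}. For a resonant system we first treat $\Sev$, and then pass to $\cS$.

\emph{The algebra $\Sev$.} If $g_m=0$ it equals $\cA$ and closes polynomially. Let $g_m>0$. Condition (ii) says that the set $\cE'=\{N\in\cE:g\nmid N\}$ is nonempty. The $N$ with $e(N)=\infty$ contribute a linear term $\kappa s$ to (\ref{mu}), by periodicity. Hence
\[
\mu(s)=\kappa s+\#\{0<N<s:\ N\in\cE'\text{ or }s-N\in\cE'\},\qquad\kappa\ge0.
\]
If $\cE'$ is empty, then $\deg\rho_s$ is linear in $s$, and the argument of \S\ref{closure} shows that $\Sev$ closes polynomially.

Suppose that $\cE'$ is nonempty. If it contains an odd number, it contains 1. If it contains an even number, it contains 2 and $g>2$. So for all $s>0$ that occur,
\begin{equation}\label{defect}
\kappa s+1\le\mu(s)\le\kappa s+2|\cE|.
\end{equation}
Let $\xi$ be the momentum conjugate to $\phi$. We expand principal symbols in monomials $e^{is'\phi}\xi^l$, with coefficients depending on the other variables. Near a generic point with $\xi=0$ we can take $a$ proportional to $\xi$, and the other $\lambda_j$ analytic, nonzero and independent of $\phi$. The leading part of $X_{200}$ then becomes a constant times $a^2e^{\pm2i\phi}$.

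Formula (\ref{Sv}) now shows that the symbol of $S^*_{v,I}f$, for $f\in C$, contains only monomials with $|s'|\le s$ and $l\ge\mu(s)$. By (\ref{defect}), for any finite set of symbols there is an $\varepsilon>0$ such that all their monomials satisfy
\begin{equation}\label{slope}
l\ge(\kappa+\varepsilon)|s'|.
\end{equation}
This property passes to sums and products.

Now take $v=(0,\dots,0,v_m)$ with $v_m\in g_m\N$. The only nontrivial factor of $X_v$ besides the last is a power of $X_{020}$ in $\phi_{m-1}$. At $\lambda_m=0$ its leading part is a nonzero multiple of a power of $\lambda_{m-1}$. So the symbol of $S_v^*$ contains a monomial with $|s'|=s$ and $l=\mu(s)$. For large $s$ this violates (\ref{slope}), by (\ref{defect}). Thus $\Sev$ does not close polynomially.

\emph{Passage to $\cS$.} Only reflectionless systems remain. Their shifts have $s\in\eta\Z$, where $\eta=k_{m-1}/k_m$. Let $\eta$ be rational. By (\ref{WKB}), $\iota_0,\iota_1$ generate a finite group of automorphisms of $\cS$. The symbols of $\cS$ span a domain $R$, and by averaging the symbols of $\Sev$ span its ring of invariants $R'$.

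If $R$ is finitely generated, so is $R'$, by Noether's theorem on invariants. Conversely, $R$ lies in the integral closure of $R'$ in a finite field extension. If $R'$ is finitely generated, this closure is a finite $R'$-module, and then so is $R$. Thus $\cS$ closes polynomially if and only if $\Sev$ does.

Finally let $\eta$ be irrational. If $|c|=|d|=\frac12$, then $\cE$ is empty and $H$ does not depend on $k_m$. We may take $k_m=k_{m-1}$, and $\cS$ closes. Otherwise (ii) holds, and we may assume $c\ge\frac32$.

Let $\cB$ be the space of ordinary differential operators in $\phi$ that are finite sums of ladders with shifts in $\eta\Z$. Equivalently, they are annihilated by $\prod_x(\Lambda_m-(\lambda_m+x)^2)$ for some finite symmetric set of $x\in k_{m-1}\Z$. This product is a polynomial in left and right multiplication by $\Lambda_m$. By Proposition \ref{P1}, every symmetry is therefore a finite sum of products of elements of $\cB$ with operators in the other variables. By (\ref{WKB}), the symbols of $\cB$ are sums of monomials $e^{is'\phi}\xi^l$ with $s'\in\eta\Z$.

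We claim that an element $F(\phi)\in\cB$ of order zero is constant. Its product with the solution $\phi^{1/2-c}(1+O(\phi^2))$ is a sum of solutions of (\ref{ang}) for various values of $a$. These contain only the powers $\phi^{1/2\pm c+2l}$ with $l\ge0$, and so do not contain $\phi^{3/2-c}$. Hence $F'(0)=0$. By translation, $F'$ vanishes on $\pi\Z$. The numbers $e^{i\pi s'}$ with $s'\in\eta\Z$ are distinct, so $F'=0$.

Every monomial with $s'\ne0$ in the symbol of a symmetry thus has $l\ge1$. So any finite set of symbols satisfies (\ref{slope}) with $\kappa=0$ and some $\varepsilon>0$. On the other hand, consider the system with $c,d$ replaced by $\frac12$. For it we may take $g=1$, so that $\mu=0$. As shown above, it has a symmetry $S$ whose symbol at $\xi=0$ depends on $\theta_m$. By (\ref{Darboux}), the operators $DS^MD^t$ belong to $\cS$. Their symbols contain monomials with $l=2\ord D$ and with $|s'|\to\infty$ as $M\to\infty$. Hence $\cS$ does not close polynomially.
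\end{proof}

\section{The 3- and 4-parameter systems in 3 dimensions}

We return to (\ref{H3}), with $k_1=p/q$ and $k_2/k_1=p'/q'$ in lowest terms. In this section we assume that $\alpha\ne0$, that the system is not resonant, and that neither $c$ nor $d_2$ is half-odd. For the 4-parameter system we assume that $d_1$ is not half-odd. For the 3-parameter system $|d_1|=\frac12$.

\subsection{The exact order of superintegrability}

Use the coordinates $(s,t)=v/k_1$. The lattice $\Gamma$ is given by $s\in q\Z$, $t\in p'\Z$ and $q't/p'$ even. For the 4-parameter system $s+t$ must also be even. In both cases (\ref{nu}) becomes
\begin{equation}\label{nu3}
\nu=\max(s,t)+\Big(\frac{2p}q-\frac2{{\rm lcm}(2,q)}\Big)s+\frac{q'-1}{p'}\,t,
\end{equation}
which is nondecreasing in $s$ and in $t$. Its values $\nu_J,\nu_K$ at the first nonzero lattice points of the $s$-axis and the $t$-axis are as follows.
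\[
\begin{array}{l|cc|cc}
&\nu_J\ (q\text{ odd})&\nu_J\ (q\text{ even})&\nu_K\ (q'\text{ odd})&\nu_K\ (q'\text{ even})\\\hline
\text{3-parameter}&2p+q-1&2p+q-2&2p'+2q'-2&p'+q'-1\\
\text{4-parameter}&4p+2q-2&2p+q-2&2p'+2q'-2&2p'+2q'-2
\end{array}
\]
These two points generate $\Gamma$, except for the 4-parameter system with $q$ odd and $q'$ even. In that case $\Gamma$ also contains $(q,p')$, where $\nu$ takes the value
\[
\nu_M=2p+q'+\max(q,p')-2.
\]

\begin{theorem}\label{T4}
Under the assumptions of this section, the order of superintegrability is $\max(\nu_J,\nu_K)$, except for the 4-parameter system with $q$ odd and $q'$ even. There it is $\nu_M$ if $\min(\nu_J,\nu_K)\le\nu_M$, and $\nu_M+1$ otherwise.
\end{theorem}

\begin{proof}
The two axis symmetries satisfy (\ref{Jac}). Outside the exceptional case, the shifts of all symmetries of order less than $\max(\nu_J,\nu_K)$ lie on one axis, by Theorem \ref{T2}. So (\ref{rank}) gives the lower bound.

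In the exceptional case let $M=S_v$ for $v=k_1(q,p')$. Since
\[
\nu_J+\nu_K=2\nu_M+2\min(q,p'),
\]
we have $\max(\nu_J,\nu_K)>\nu_M$. Below order $\nu_M$ the shifts again lie on one axis. The operator $M$ together with either axis symmetry satisfies (\ref{Jac}). This settles the case $\min(\nu_J,\nu_K)\le\nu_M$.

Otherwise all symmetries of order at most $\nu_M$ lie in $C+\CC M$. Five of these cannot be independent, since $C$ has transcendence degree 3. It remains to check (\ref{Jac}) for $M$ and $[\Lambda_1,M]$. The shifts of $M$ are $(\pm v_1,\pm v_2)$. Split its symbol as $\sigma_++\sigma_-$ according to the first sign. The bracket with $\Lambda_j$ multiplies a leading part of shift $w$ by $2\lambda_jw_j$. The determinant is therefore $-8\lambda_1^2v_1^2\{\Lambda_2,\sigma_+\sigma_-\}$, whose component of shift $(0,2v_2)$ is nonzero.
\end{proof}

With $k_j=p_j/q_j$, the 4-parameter operator $K_0$ of \cite{KKM} has order $2(p_1q_2+p_2q_1)-2$. This exceeds $\nu_K$ whenever $p_1q_2$ and $p_2q_1$ have a common factor. For $k_1=k_2=3/5$, for instance, $K_0$ has order 58, whereas $\nu_K=2$ and the order of superintegrability is 20.

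\subsection{Generators, and the special case $k_1=k_2=1$}

The function (\ref{nu3}) is linear on each of the cones $s\ge t$ and $s\le t$. For $v,v'$ in the same cone, $X_vX_{v'}$ is a polynomial multiple of the primitive ladder $X_{v+v'}$ and has the same order. So it is a constant multiple. Each cone contains the triangle whose vertices are $0$ and the first lattice points on its two edges. The lattice points of this triangle generate those of the cone, because a lattice polygon has a unimodular triangulation. In (\ref{gens}) we may therefore take for $\Omega$ the nonzero lattice points of the two triangles.

For $k_1=k_2=1$ we have $\nu=s+\max(s,t)$. The 4-parameter system has
\[
\Omega=\{(0,2),(2,0),(2,2)\},\qquad\text{with orders }2,4,4.
\]
These are the orders of the operators $K_0,J_0,J_0'$ of \cite{KKM}. The sixth generator, found there by permuting coordinates, corresponds to the diagonal lattice point. Such a point exists for all rational $k_1,k_2$. For example, $k_1=1$, $k_2=2$ gives
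\[
\Omega=\{(2,0),(0,4),(2,4),(4,4)\},\qquad\text{with orders }4,4,6,8.
\]
The 3-parameter system with $k_1=k_2=1$ has
\[
\Omega=\{(1,0),(0,2),(1,2),(2,2)\},\qquad\text{with orders }2,2,3,4.
\]
Thus this standard example of nonclosure also closes polynomially, once the diagonal symmetry of order 4 and its commutators with $L_2,L_3$ are included.

\section{Conclusions and Outlook}

For every rational choice of the $k_j$, in every dimension, the extended Kepler-Coulomb system has a polynomially closed algebra containing $2n-1$ independent symmetries. Away from resonance this algebra contains all the symmetries. Its generators and their orders can be read off from the lattice $\Gamma$ and the function $\nu$. For $n\ge3$ the only obstruction to polynomial closure of the full algebra is the arithmetic condition of Theorem \ref{T3}.

Some questions remain. The reduction in \S\ref{closure} computes any given structure equation, but we have no closed formula for the coefficients. For the reflectionless systems, which correspond to countably many pairs $(c,d_m)$, we have decided superintegrability and, for $n\ge3$, closure, but have given a basis only for $\Sev$. Finally, the failure in Theorem \ref{T3} concerns closure that respects orders. We have not decided whether $\cS$ is then finitely generated as an abstract algebra.

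\end{document}
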